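# The exact dimension of the relaxation modes of the reactive periodic Lorentz gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** Claus and Gaspard proposed that the cumulative function of a reactive relaxation mode traces a curve whose Hausdorff dimension is the root of a pressure equation. Their argument does not control the overlaps of this curve with itself. We prove that the equation is exact in the finite-horizon reactive Lorentz gas, for every small reaction probability and for all small wavenumbers outside a set of Hausdorff dimension less than one. The diffusive modes are included. We also show that the equation fails in the reactive multibaker map at parameters with arbitrarily small wavenumber.

## I. Introduction

The modes that govern relaxation in periodic chaotic systems are singular distributions, and their cumulative functions draw fractal curves in the complex plane. For diffusion, the dimension of these curves was related to the relaxation rate in Refs. [1,2]. Claus and Gaspard [3] extended the relation to an isomerization $A\leftrightarrow B$ that occurs with probability $p_0$ at collisions on catalysts. For a mode of wavenumber $k$ and relaxation rate $-s_k$, they obtained

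$$Q(D_{\rm H},D_{\rm H})=D_{\rm H}\,{\rm Re}\,s_k,\tag{1}$$

$$Q(\alpha,\beta)=\lim_{t\to\infty}\frac1t\ln\big\langle(1-2p_0)^{\alpha N_t}|\Lambda_t|^{1-\beta}\big\rangle .\tag{2}$$

Here $N_t$ counts catalytic collisions and $\Lambda_t$ is the stretching factor. Their derivation approximates the curve by polygons with sides $\varepsilon_j$ and imposes $\sum_j\varepsilon_j^{D_{\rm H}}\sim1$. Such a count can only give an upper bound, because different sides may cover the same region. The later review [4] uses the same argument, and we know of no proof of Eq. (1) for the Lorentz gas.

Two approaches to overlapping fractals are available. The transversality method [5,6] gives the dimension for almost every parameter, provided that coincidences between points are simple zeros in the parameter. Hochman's entropy method [7] removes this condition for self-similar sets, and Feng and Rapaport [8] have extended it to finite systems of holomorphic maps. For self-similar measures on the line, exact overlaps are now known to be the only cause of a drop in dimension [9,10]. Jin [11] has treated planar curves built from independent random weights.

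These results do not cover the Lorentz gas. Its modes have infinitely many branches, and their small arcs are not conformal copies of finitely many model curves. No transversality condition is known for them. Moreover, the usual transversality estimate in one real parameter gives no lower bound above one.

In the present paper, we prove Eq. (1) as an exact identity for the finite-horizon Lorentz gas, for small $p_0\ge0$ and almost every small $k$ (Theorem 3). The case $p_0=0$ is the diffusive formula of Ref. [2]. The main tool is a separation estimate that needs no transversality. It combines derivatives of arbitrary order in $k$ with the fact that a mode cannot concentrate near a straight line.

Section II establishes a general dimension theorem. Section III shows, on the multibaker map, that its exceptional wavenumbers can really occur. Section IV treats the Lorentz gas, and Section V concludes.

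## II. Dimension of the modes: general results

### A. Families of curves

We replace the wavenumber by a complex variable $z$. The physical modes correspond to $z=ik$ with $k$ real.

Fix $K\ge2$, $0<\epsilon\le1$, $0<r\le1$ and $0<\eta\le1/2$. Let $\mathcal F$ be an indexed family of curves $G_z:[0,1]\to\mathbb C$, holomorphic in $|z|<r$. We require that $G_z(0)=0$, $G_z(1)=1$, and that $G_0$ is real and nondecreasing. The *chord* and the *magnified arc* of an interval $V=[u,v]$ are

$$w_V(z)=G_z(v)-G_z(u),\qquad G^V_z(x)=\frac{G_z(u+x|V|)-G_z(u)}{w_V(z)} .$$

We call $V$ a *cell* of $G$ if $G^V\in\mathcal F$ and

$$|V|\le\tfrac12,\qquad |V|^{1+\eta}\le|w_V(z)|\le|V|^{1-\eta}\quad(|z|<r).\tag{3}$$

Lengths and chords multiply under magnification, so a cell of a cell is a cell. We assume that every $G\in\mathcal F$ has three properties.

**(H1)** $|G_z(x)-G_z(x')|\le K|x-x'|^{1-\eta}$.

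**(H2)** $G$ comes with a partition of $[0,1]$, up to a null set, into countably many cells, its *children*. They satisfy $\sum_V|V|^{1-\epsilon}\le K$.

**(H3)** For every real $k$ with $0<|k|<r$ and every straight line $L$, some interval of length $1/K$ has its image under $G_{ik}$ at distance at least $|k|/K$ from $L$.

The *descendants* of $G$ are $[0,1]$, its children, their children, and so on. We define two exponents.

- $D^+(k)$ is the infimum of the $D\ge1$ such that $\sum_U|w_U(ik)|^D<\infty$ for every $G$, the sum being over descendants.
- $D^-(k)$ is the supremum of the $D>0$ for which there is $g>0$ such that every $G$ has non-overlapping cells $U$ of length at least $g$ with $\sum_U|w_U(ik)|^D\ge4$.

**Theorem 1.** *There are $\eta_*>0$ and $d_0<1$, depending only on $K$ and $\epsilon$, with the following property. Let $\eta\le\eta_*$ and $G\in\mathcal F$. The curve $G_{ik}([0,1])$ has upper box dimension at most $D^+(k)$ for all $0<|k|<r$. Its Hausdorff dimension is at least $D^-(k)$, except for a set of $k$ of Hausdorff dimension at most $d_0$.*

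For $0<R<1$, let $\mathcal S_R$ consist of the descendants of length at most $R$ whose parent is longer than $R$. They partition $[0,1]$ up to a null set. Lengths at least halve at each generation, so (H2) gives

$$\sum_{V\in\mathcal S_R}|V|^{1-\epsilon}\le K\int_0^1\sum_{U\ni x,\ |U|>R}|U|^{-\epsilon}\,dx\le K_1R^{-\epsilon},\qquad K_1=\frac K{1-2^{-\epsilon}} .\tag{4}$$

In particular,

$$\sum_{V\in\mathcal S_R,\ |V|<t}|V|\le K_1(t/R)^\epsilon .\tag{5}$$

### B. Distance to straight lines

In both models, (H3) will follow from two chords with different directions.

**Lemma 1.** *Suppose that $G$ extends holomorphically to $|z|\le r_0$, where $r_0\ge2r$, with $|G_z(x)-G_z(x')|\le C|x-x'|^{1/2}$. Suppose that for each $0<|k|<r$ the curve $G_{ik}$ has chords $w,w'$ with*

$$|w|,|w'|\ge c,\qquad|\arg w|,|\arg w'|\le\pi/4,\qquad|\arg w-\arg w'|\ge|k| .$$

*Then (H3) holds, with a constant depending only on $r_0$, $C$ and $c$.*

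*Proof.* Consider the stretched curve $({\rm Re}\,G_{ik},\,k^{-1}{\rm Im}\,G_{ik})$. Since $G_0$ is real, Cauchy's estimate shows that it is $1/2$-Hölder uniformly in $k$.

The two stretched chords have bounded lengths, horizontal components at least $c/\sqrt2$, and slopes differing by at least one. Their determinant is therefore at least $c^2/2$ in modulus. Given any line, one of their four endpoints must lie at a distance from it that is bounded below. By Hölder continuity, the same holds on an interval of fixed length. Undoing the stretch reduces distances at most by the factor $|k|$. ∎

Iterating (H3) gives a power law, similar to the decay property of self-similar measures in Ref. [12].

**Lemma 2.** *There is $\gamma>0$, depending only on $K$ and $\epsilon$, such that for all $G\in\mathcal F$, lines $L$, $0<|k|<r$ and $\delta>0$,*

$${\rm Leb}\{x:{\rm dist}(G_{ik}(x),L)<\delta\}\le(K\delta/|k|)^\gamma .\tag{6}$$

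*Proof.* Fix $k$, and let $\Phi(\delta)$ be the supremum of the left side over $G$ and $L$. Take $R=1/(4K)$. The members of $\mathcal S_R$ inside the interval given by (H3) have total length at least $1/(2K)$. Let $\sum'$ denote the sum over the other members. Hölder's inequality and Eq. (4) give

$${\sum}'|V|^{1-2\gamma}\le\Big(1-\frac1{2K}\Big)^{1-2\gamma/\epsilon}(K_1R^{-\epsilon})^{2\gamma/\epsilon}\le1$$

if $\gamma$ is small. For $\delta\le|k|/K$, magnification gives

$$\Phi(\delta)\le\sup_{G,L}{\sum}'|V|\,\Phi(\delta/|w_V|).$$

By Eq. (3), $|V|^2\le|w_V|\le2^{-1/2}$. Hence, if Eq. (6) holds for $\delta\ge\delta'$, it holds for $\delta\ge2^{-1/2}\delta'$. It is trivial for $\delta\ge|k|/K$, and induction completes the proof. ∎

### C. Separation of distant points

We now fix the constants of Theorem 1:

$$b=\min(\gamma/8,\epsilon/12),\qquad\eta_*=b/8,\qquad d_0=1-b/4 .$$

Let $\mathcal H(E)$ be the infimum of $\sum_i|I_i|^{d_0}$ over countable covers of $E$ by intervals.

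**Lemma 3.** *Let $\eta\le\eta_*$ and $g>0$, and let $I$ be a compact interval in $(-r,r)\setminus\{0\}$. There are $C,\omega>0$ such that, for all $G\in\mathcal F$, $y\in[0,1]$ and $\delta>0$,*

$$\mathcal H\big\{k\in I:\ |G_{ik}(x)-G_{ik}(y)|\le\delta\ \text{ for some }x\text{ with }|x-y|\ge g\big\}\le C\delta^\omega .\tag{7}$$

*Proof.* We may assume that $\delta$ is small. Put $\Delta_x(k)=G_{ik}(x)-G_{ik}(y)$. By (H1) and Cauchy's estimates, each derivative $\Delta_x^{(j)}$ in $k$ is bounded on $I$ and $(1-\eta)$-Hölder in $x$. All constants below are independent of $G$, $y$ and $\delta$.

*Step 1: the order of vanishing is bounded.* If $|x-y|\ge g$, the interval between $x$ and $y$ contains members of $\mathcal S_{g/4}$ of total length at least $g/2$. By Eq. (5), one of them has length bounded below. Equation (3) and the monotonicity of $G_0$ then give $|\Delta_x(0)|\ge c(g)>0$.

It follows that there are $N$ and $c_1>0$ with

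$$\max_{0\le j\le N}|\Delta_x^{(j)}(k)|\ge c_1\qquad(k\in I,\ |x-y|\ge g).\tag{8}$$

Otherwise, Montel's theorem would produce a holomorphic function on $|k|<r$ that vanishes to infinite order at a point of $I$ but is nonzero at the origin.

*Step 2: selection of a derivative.* Set $\theta=b/8$ and $\delta_j=\delta^{\theta^j}$, and assume $\delta_N<c_1$. A cascade of thresholds of this kind is also used in the parametric arguments of Ref. [7].

Suppose that $|x-y|\ge g$ and $|\Delta_x(k)|\le\delta$. By Eq. (8), there is a first $j<N$ with $|\Delta_x^{(j+1)}(k)|>\delta_{j+1}$. With $\rho=\delta_j$, we have

$$|\Delta_x(k)|\le\rho,\qquad|\Delta_x^{(j)}(k)|\le\rho,\qquad|\Delta_x^{(j+1)}(k)|>\rho^\theta .\tag{9}$$

Fix $j$, and divide $I$ into $O(\rho^{-\theta})$ intervals of length at most $c\rho^\theta$. Fix one of them, $I'$. Call $(x,k)\in[0,1]\times I'$ *critical* if it satisfies Eq. (9).

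Let $(x,k)$ and $(x',k')$ be critical. For $c$ small, Taylor's formula gives

$$\tfrac12\rho^\theta|k-k'|-\rho\le|\Delta_x^{(j)}(k')|\le\rho+C|x-x'|^{1-\eta}.$$

Therefore

$$|k-k'|\le C\rho^{-\theta}\big(\rho+|x-x'|^{1-\eta}\big).\tag{10}$$

*Step 3: critical points lie near straight lines.* Let $X$ be the set of $x$ belonging to a critical pair. Take $R=\rho^{2/3}$, and call $V\in\mathcal S_R$ *regular* if $|V|\ge\rho^{3/4}$.

Suppose that $V$ is regular and meets $X$, and choose a critical pair $(x_0,k_0)$ with $x_0\in V$. For any critical pair $(x,k)$ with $x\in V$, Eq. (10) gives $|k-k_0|\le C\rho^{2(1-\eta)/3-\theta}$. Hence

$$\Delta_x(k_0)=\Delta_x(k)-(k-k_0)\Delta'_{x_0}(k_0)+O\big(|k-k_0|^2+|k-k_0|R^{1-\eta}\big).$$

Both $\Delta_x(k)$ and the error term are $O(\rho)$, because $4\eta/3+2\theta\le1/3$. Since $k-k_0$ is real, $G_{ik_0}(X\cap V)$ lies within $C\rho$ of one straight line.

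The points of $V$ within $\rho$ of $X\cap V$ are thus mapped within $C\rho^{1-\eta}$ of this line. After magnification, the distance is at most

$$C\rho^{1-\eta-3(1+\eta)/4}\le C\rho^{1/8}.$$

By Lemma 2 applied to $G^V$, these points have measure at most $C|V|\rho^{\gamma/8}$.

By Eq. (5), the points outside regular intervals have measure at most $K_1\rho^{\epsilon/12}$. The points of regular intervals within $\rho$ of their ends have measure at most $2\rho^{1/4}$. Altogether, the $\rho$-neighborhood of $X$ in $[0,1]$ has measure at most $C\rho^b$.

*Step 4: covering.* The set $X$ is therefore covered by $C\rho^{b-1}$ intervals of length $\rho$. By Eq. (10), the critical values of $k$ associated with one such interval form a set of diameter at most $C\rho^{1-\eta-\theta}$. Summing over these intervals and over $I'$, the contribution to Eq. (7) is at most

$$C\rho^{-\theta+b-1+d_0(1-\eta-\theta)}\le C\rho^{3b/8}.$$

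Summing over $j<N$ proves the lemma with $\omega=(3b/8)\theta^{N-1}$. ∎

The order $N$ depends on $g$, but it affects only $C$ and $\omega$. The constants $\eta_*$ and $d_0$ do not depend on it. This is why we obtain an exact dimension on a fixed range of wavenumbers.

### D. Fractal dimension

We now prove Theorem 1.

*Upper bound.* Let $D>D^+(k)$ and $0<\rho<1$. For each descendant $U$ with $|w_U|>\rho$, remove from $U$ the children whose chords also exceed $\rho$ in modulus. The remaining sets cover $[0,1]$.

Magnify $U$, and put

$$t=\rho/|w_U|,\qquad l=t^{1/(1+\eta)},\qquad l'=t^{1/(1-\eta)} .$$

By Eq. (3), all children longer than $l$ have been removed. By (H2), there are at most $Kl^{\epsilon-1}$ of them, and their complement has measure at most $Kl^\epsilon$. The number of intervals of length $l'$ needed to cover this complement is at most

$$Kl^\epsilon/l'+Kl^{\epsilon-1}+1\le3K/t,$$

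where we used $\eta\le\epsilon/4$. By (H1), each of them has an image of diameter at most $K\rho$ in the original scale. The total number of these images is at most

$$3K\sum_{|w_U|>\rho}\frac{|w_U|}\rho\le3K\rho^{-D}\sum_U|w_U|^D .$$

The upper box dimension is thus at most $D$.

*Lower bound.* Fix $k_0\ne0$ and $0<D<D^-(k_0)$. For each curve of $\mathcal F$, order from left to right the cells given by the definition of $D^-$. Keep either the even-numbered or the odd-numbered ones, so that $\sum|w_U(ik_0)|^D\ge2$. The retained cells are separated by gaps of length at least $g$.

Starting from $G$ and iterating this selection gives a Cantor set. Let $U_j(y)$ be the cell of level $j$ containing a point $y$ of this set. Define a probability measure $\nu$ by dividing the mass of each cell among its retained cells in proportion to $|w(ik_0)|^D$.

The relative chords are holomorphic, with moduli between $g^2$ and $1$, so they are equicontinuous. Hence there is a compact interval $I$ around $k_0$, not containing zero, on which

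$$\nu(U_j(y))\le|w_{U_j(y)}(ik)|^D .\tag{11}$$

With $\omega$ from Lemma 3, put $\rho_j=j^{-2/\omega}|w_{U_j(y)}(ik)|$. Let $E_j(y)$ be the set of $k\in I$ for which some $x\in U_j(y)$ satisfies

$$|x-y|\ge g|U_j(y)|,\qquad|G_{ik}(x)-G_{ik}(y)|\le\rho_j .$$

Lemma 3, applied to the magnified arc, gives $\mathcal H(E_j(y))\le Cj^{-2}$.

Let $B$ be the set of $k\in I$ such that, for $\nu$-almost every $y$, $k\in E_j(y)$ for infinitely many $j$. It is a Borel set, because the condition $k\in E_j(y)$ is closed in $(k,y)$.

If $\dim_{\rm H}B>d_0$, Frostman's lemma gives a nonzero measure $\varpi$ on $B$ with $\varpi(J)\le|J|^{d_0}$ for all intervals $J$. Then $\sum_j\varpi(E_j(y))<\infty$ for every $y$. The Borel–Cantelli lemma and Fubini's theorem contradict the definition of $B$. Hence $\dim_{\rm H}B\le d_0$.

Now let $k\in I\setminus B$. There are $j_0$ and a set $Y$ of positive measure, contained in one cell of level $j_0$, such that $k\notin E_j(y)$ for all $y\in Y$ and $j\ge j_0$. The radii $\rho_j$ decrease. Thus, if $x,y\in Y$, $j\ge j_0$ and $|G_{ik}(x)-G_{ik}(y)|\le\rho_j$, then $x\in U_{j+1}(y)$.

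By Eq. (11), the image of $\nu|_Y$ gives mass at most $j^{2D/\omega}\rho_j^D$ to the ball of radius $\rho_j$ around $G_{ik}(y)$. The $\rho_j$ decay exponentially, and $\rho_{j+1}/\rho_j$ is bounded below. The mass distribution principle gives dimension at least $D$.

For each rational $D$, countably many such intervals $I$ cover the set $\{k:D^-(k)>D\}$. The union of the corresponding sets $B$ has dimension at most $d_0$. ∎

## III. The reactive triadic multibaker map

### A. Description of the modes

Consider the multibaker map of Ref. [3] with a catalyst in every square, and put $q=1-2p_0\in(0,1]$. The functional equation of that reference states that the normalized mode is the attractor of the maps

$$f_1(\zeta)=\lambda_1\zeta,\qquad f_2(\zeta)=\lambda_1+\lambda_2\zeta,\qquad f_3(\zeta)=1-\lambda_3(1-\zeta),$$

where

$$(\lambda_1,\lambda_2,\lambda_3)=\frac{(e^{z},q,e^{-z})}{q+2\cosh z},\qquad z=ik .$$

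Equation (1) becomes $\sum_j|\lambda_j|^{D}=1$. Call its root $D_*$.

Parametrize the curve by its value at $z=0$, and let $\mathcal F$ consist of this single curve. The cylinder intervals are cells, with $\eta=O(r)$, and (H2) is immediate. Any interval is covered by boundedly many cylinders of comparable length, which gives (H1). Since $\arg\lambda_1-\arg\lambda_3=2k$, Lemma 1 gives (H3). Finally, $D^+=D^-=D_*$.

Theorem 1 therefore applies on a range of $k$ that is uniform for $q$ in compact subsets of $(0,1]$. For this self-similar curve, such an almost-everywhere statement is also within reach of Refs. [7,8]. Our purpose here is to show that exceptions occur.

### B. Failure of the dimension formula

**Theorem 2.** *Let $P\subset(0,1/2)$ be a nonempty open interval. For every sufficiently large $n$, there are $p_0\in P$ and $k$ with*

$$\frac\pi2\le(2n-1)k\le\frac{3\pi}2$$

*for which the Hausdorff dimension of the mode is strictly less than $D_*$.*

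*Proof.* For a word $u$ in the letters $1,2,3$, let $f_u$ be the corresponding composition and $\zeta_u$ its fixed point. We shall arrange that $\zeta_u=\zeta_v$ for

$$u=1\,3^n\,h,\qquad v=2\,1^n,$$

with a suitable fixed word $h$.

This suffices, by a known device (see, for example, Proposition 2.5 of Ref. [13]). Complex similarities with a common fixed point commute, so the distinct words $uv$ and $vu$ define the same map. Deleting one of them from the corresponding iterate of the system preserves the attractor. It also strictly lowers the similarity dimension, which is an upper bound for the dimension.

We have

$$f_u(\zeta)=\lambda_1-\lambda_1\lambda_3^n\,[1-f_h(\zeta)],\qquad f_v(\zeta)=\lambda_1+\lambda_2\lambda_1^n\zeta .$$

With $t=(2n-1)k$, the fixed points coincide if

$$\ln R_n(t,q)+i(\pi-t)=0,\qquad R_n=\frac{1-f_h(\zeta_u)}{q\,\zeta_v} .\tag{12}$$

As $n\to\infty$, both fixed points tend to $1/(2+q)$.

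Let $\nu_q$ be the Bernoulli measure on $[0,1]$ with ternary digit probabilities $(1,q,1)/(2+q)$. Let $\xi_h$ be the point one third of the way along the ternary interval coded by $h$. Then

$$R_n(t,q)\longrightarrow R(q)=\frac{2+q}q\,\nu_q([\xi_h,1])>0,$$

uniformly for $t\in[\pi/2,3\pi/2]$ and $q$ in compact sets.

Define $\xi(q)$ by $\nu_q([\xi(q),1])=q/(2+q)$. This function is not constant on any interval. Indeed, for fixed $\xi$ the function $q\mapsto\nu_q([\xi,1])$ is real analytic on $(0,\infty)$, by its geometrically convergent digit expansion. Constancy would make it equal to $q/(2+q)$ for all $q>0$. The value $q=1$ forces $\xi=2/3$, whereas $\nu_q([2/3,1])=1/(2+q)$.

We can thus choose $q_1<q_2$, corresponding to points of $P$, with $\xi(q_1)\ne\xi(q_2)$. The points $\xi_h$ are dense, so we can choose $\xi_h$ strictly between these two values. Then $\ln R(q_1)$ and $\ln R(q_2)$ have opposite signs.

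For large $n$, the real part of the left side of Eq. (12) has opposite signs on the sides $q=q_1$ and $q=q_2$ of the rectangle $[\pi/2,3\pi/2]\times[q_1,q_2]$. Its imaginary part has opposite signs on the other two sides. The Poincaré–Miranda theorem gives a solution. ∎

## IV. The reactive periodic Lorentz gas

### A. Description of the model

Consider finitely many disjoint scatterers on a two-dimensional torus, with $C^3$ boundaries of positive curvature and finite horizon. Some of them are catalysts. This includes the disk configurations of Ref. [3].

Let $T$ be the collision map, $\mu$ its smooth invariant probability measure, and $\tau$ the flight time. Let $\chi$ be the indicator of a catalytic collision. Let $a$ be the component of the lattice jump along a fixed direction of the wavevector. We write $S_n$ for Birkhoff sums and $m$ for arclength.

Let $\mathcal W$ be the standard invariant class of unstable curves with bounded curvature, length at most a small $\delta_0$, and lying in one homogeneity strip [14,15]. A curve is *long* if its length is at least $\delta_0/3$, and *short* otherwise.

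At each iteration, cut the image of a curve at singularities and at the boundaries of homogeneity strips. Then cut components longer than $\delta_0$ into lengths between $\delta_0/2$ and $\delta_0$. This defines partitions $\mathcal P_n(W)$ of $W\in\mathcal W$, up to a countable set, into *pieces* $V$ with $T^nV\in\mathcal W$. We denote by $\Lambda_n$ the expansion of $T^n$ along $W$, and by $\Lambda_V$ its infimum on $V$.

We use the following known facts.

**(B1) Hyperbolicity and distortion** [14, Chs. 4, 5]. There is $\varrho>1$ with $\Lambda_n\ge c\varrho^n$, and stable manifolds contract at the corresponding rate. If the first $n$ images of $V$ are homogeneous, then $\ln\Lambda_n\circ T^{-n}$ has uniformly bounded $1/3$-Hölder seminorm on $T^nV$. Also $|TV|\le C|V|^{1/2}$. On each of the finitely many continuity domains of $T$, the function $\tau$ is $1/2$-Hölder, and $a$ and $\chi$ are constant.

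**(B2) Growth** [14, Ch. 5; 15]. There is $\vartheta<1$ such that

$$\sum_{V\in\mathcal P_n(W)}\Lambda_V^{-1}\le C(\vartheta^n+|W|),\qquad\sum_{V\in\mathcal P_n(W)}\Lambda_V^{-3/4}\le C^{n+1} .$$

The first sum is at most $C\vartheta^n$ when restricted to pieces whose ancestors had short images at times $1,\dots,n-1$.

**(B3) Stable manifolds** [14, Ch. 5]. Let $r_j(x)$ be the distance from $T^jx$ to the ends of $T^jV$, where $x\in V\in\mathcal P_j(W)$. If $r_j(x)\ge\delta\varrho^{-j}$ for all $j\ge0$, then $x$ has a homogeneous stable manifold of length at least $c\delta$. The holonomy along homogeneous stable manifolds between two curves of $\mathcal W$ has Jacobian bounded above and below. The values of $\Lambda_n$ at corresponding points have bounded ratio, uniformly in $n$.

**(B4) Crossing** [14, Lemma 7.87 and the surrounding mixing argument; see also 16]. Given $\delta>0$, there are $n_1,C,c$ with the following property. Every $W\in\mathcal W$ of length at least $\delta$ contains at most $C$ subcurves $V_i$ whose first $n_1$ images are homogeneous, with $T^{n_1}V_i\in\mathcal W$ of length at least $c$. Every homogeneous stable manifold of length at least $\delta$ meets one of the $T^{n_1}V_i$. Indeed, each such manifold crosses one of finitely many Cantor rectangles, and $T^{n_1}W$ crosses all of them.

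**(B5) Statistics** [14,15,17]. The measure $\mu$ is an average of measures on unstable manifolds $W\in\mathcal W$, with densities comparable to $1/|W|$, and the mean of $1/|W|$ is finite. For normalized arclength on a long curve, $S_na/\sqrt n$ converges in law to a centered Gaussian. The convergence is uniform in the curve and the direction, and the variance is bounded below.

**(B6) Spectral gap** [15, applied to $T^{-1}$]. On a Banach space $\mathcal B$ containing the constants, the operator $h\mapsto h\circ T$ has a spectral gap with simple leading eigenvalue $1$. Multiplication by $\tau$, $a$ and $\chi$ is bounded on $\mathcal B$. For $W\in\mathcal W$,

$$\Big|\int_Wgh\,dm\Big|\le C\|g\|\,\|h\|_{\mathcal B},$$

where $\|g\|$ is the $C^{1/3}(W)$ norm.

### B. Construction of the eigenmodes

Set

$$\phi=\chi\ln(1-2p_0)+za-s\tau,\qquad\mathcal Lh=e^\phi\,h\circ T .$$

Then $\mathcal L^n1=e^{S_n\phi}$. By (B6), $\mathcal L$ is holomorphic in $(p_0,z,s)$ near the origin. There, the derivative of its leading eigenvalue with respect to $s$ is $-\int\tau\,d\mu\ne0$.

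Hence the eigenvalue equals one for a unique holomorphic $s=s(p_0,z)$, which is real for real arguments. We give $s$ this value from now on, and write $s_k=s(p_0,ik)$. The quantity

$$\sigma=p_0+|z|$$

will be our small parameter. At the origin, the usual perturbation formulas and (B5) give $\partial_zs=0$ and $\partial_z^2s>0$. For small $\sigma$, therefore,

$${\rm Im}\,s_k=O(\sigma|k|),\qquad{\rm Re}\,s_k<s_0\quad(k\ne0).\tag{13}$$

The sequence $\mathcal L^n1$ is bounded in $\mathcal B$ and converges to an element within $C\sigma$ of $1$. Thus

$$\ell_z(W,g)=\lim_{n\to\infty}\int_Wg\,e^{S_n\phi}\,dm$$

exists, is holomorphic in $z$, and satisfies

$$\Big|\ell_z(W,g)-\int_Wg\,dm\Big|\le C\sigma\|g\| .\tag{14}$$

Put $F_z(W)=\ell_z(W,1)$. The curve of the mode on $W$ is

$$\Gamma_k(W)=\{F_{ik}(W'):\ W'\text{ an initial arc of }W\}.$$

Up to time reversal and a constant factor, this is the cumulative function constructed for the Lorentz gas in Ref. [3].

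A change of variables and dominated convergence give

$$\ell_z(W,g)=\sum_{V\in\mathcal P_l(W)}\ell_z\big(T^lV,\ (g\,e^{S_l\phi}/\Lambda_l)\circ T^{-l}\big).$$

By (B1), each term is at most $Ce^{C\sigma l}\Lambda_V^{-1}\|g\|$ in modulus. Choosing $\vartheta^l$ comparable to $|W|$ and using (B2), we obtain

$$|\ell_z(W,g)|\le C\|g\|\,|W|^{1-C\sigma} .\tag{15}$$

We now define the family $\mathcal F$. A *base* is a pair $(U,n)$ such that $T^jU$ is a homogeneous unstable curve for $0\le j\le n$, and $T^nU$ is a long curve of $\mathcal W$. Fix $x_U\in U$. For a subcurve $U'\subset U$,

$$F_z(U')=e^{S_n\phi(x_U)}\ell_z(T^nU',g),\qquad g=\big(e^{S_n\phi-S_n\phi(x_U)}/\Lambda_n\big)\circ T^{-n}.$$

By (B1), $\|g\|\le C|U|$ and $\int_{T^nU}g\,dm=|U|(1+O(\sigma))$. Equation (14) yields

$$F_z(U)=|U|\exp\big[S_n\phi(x_U)+O(\sigma)\big].\tag{16}$$

The error term is holomorphic in $z$ and real for real $z$. Associate with the base the curve

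$$G_z(x)=F_z(U_x)/F_z(U),$$

where $U_x$ is the initial arc of $U$ of length $x|U|$. Let $\mathcal F$ be the family of all these curves. Each $G_0$ is nondecreasing, since $e^{S_n\phi}>0$ at $z=0$.

**Lemma 4.** *For $p_0$ and $r$ small, $\mathcal F$ satisfies (H1)–(H3) with $\eta=O(p_0+r)$. The constants $K$ and $\epsilon$ do not depend on $p_0$ or $r$.*

*Proof.* Equations (15) and (16), with bounded distortion, give (H1) with exponent $1-C\sigma$. In particular, the exponent is at least $1/2$ on a fixed disk $|z|\le r_0$, for all small $p_0$.

Let $(V,n+j)$ be a base with $V\subset U$, and identify $V$ with an interval of $[0,1]$. Its magnified arc belongs to $\mathcal F$. By Eq. (16),

$$w_V=|V|\exp\big[S_j\phi(T^nx_V)+O(\sigma)\big],\qquad|V|\le C\varrho^{-j}.\tag{17}$$

Choose $j_0\geq1$ so that $j\ge j_0$ implies $|V|\le1/2$. Since $|\phi|\le C\sigma$, such a $V$ is a cell with $\eta=O(p_0+r)$.

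To define the children, follow the pieces of $W=T^nU$, and stop each one at the first time $j\ge j_0$ at which its image is long. By (B2), the points not stopped by time $j$ have measure at most $C\vartheta^j$. By (B2) and Hölder's inequality, the children stopped at time $j$ satisfy

$$\sum|V|^{1-\epsilon}\le C(\vartheta^j)^{1-4\epsilon}(C^j)^{4\epsilon}.$$

This is summable in $j$ for small $\epsilon$, which proves (H2).

For (H3), take a large integer $j$. By (B5), each of the sets $\{\pm S_ja\ge\sqrt j\}$ occupies a fraction of $W$ bounded below independently of $j$. By (B2), each contains a piece whose image has length at least a constant $c$, also independent of $j$. Within boundedly many further steps, this piece contains one with a long image.

We obtain two cells, at times $j'$ between $j$ and $j+C$, with $\pm S_{j'}a\ge\sqrt j-C$. Their lengths are at least some $c(j)>0$, by the square-root bound in (B1). Cauchy's estimate bounds the imaginary part of the error in Eq. (17) by $C|k|$. With Eq. (13), this gives

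$$k^{-1}\arg w_V(ik)=S_{j'}a+O(1+j\sigma).$$

Fix $j$ large, and then take $p_0$ and $r$ small. The two chords satisfy the hypotheses of Lemma 1. ∎

### C. The pressure equation

Since $\tau$ is bounded above and below, Eq. (2) can be expressed in collision time by a Laplace transform. We take as its precise meaning

$$Q(\alpha,\beta)=\inf\Big\{u:\ \sum_n\int(1-2p_0)^{\alpha S_n\chi}\,\Lambda_n^{1-\beta}\,e^{-uS_n\tau}\,d\mu<\infty\Big\},\tag{18}$$

where $\Lambda_n$ is measured along unstable manifolds.

Fix $z=ik\ne0$. For $1\le D\le2$, define

$$f_n=\Lambda_n^{1-D}e^{D\,{\rm Re}\,S_n\phi},\qquad Z_n=\sup_{W\in\mathcal W}\int_Wf_n\,dm,\qquad\Pi(D)=\limsup_{n\to\infty}\frac1n\ln Z_n .$$

The $n$th term of Eq. (18), at $\alpha=\beta=D$ and $u=D\,{\rm Re}\,s_k$, is $\int f_n\,d\mu$. Note also that $f_n\le Ce^{C\sigma n}$.

For small $\sigma$, hyperbolicity gives $\Pi(2)<0$ and

$$\Pi(D')\le\Pi(D)-c(D'-D)\qquad(D'>D).$$

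At $z=0$, the integral of $e^{S_n\phi}$ on a long curve has a positive limit. Together with ${\rm Re}\,s_k<s_0$, this gives $\Pi(1)>0$.

Hence there is $D_*(k)\in[1,2)$ such that $\Pi>0$ below $D_*$ and $\Pi<0$ above it. In fact $D_*>1$, because $\Pi$ is continuous at $1$ from the right. To see this, note that $\Pi$ is convex by Hölder's inequality, and that (B2) makes it finite from above for $D\ge3/4$, so it is continuous near $1$.

The next lemma shows that the growth of $Z_n$ occurs on every curve. Its use of crossings follows Baladi and Demers [16]. We give a proof because our weight contains both the unbounded expansion and the discontinuous flight time.

**Lemma 5.** *Let $\sigma$ be small, $1\le D\le2$, $\Pi(D)>0$ and $\delta_1>0$. There are $c>0$ and arbitrarily large $n$ such that*

$$\int_Wf_n\,dm\ge e^{cn}$$

*for all $W\in\mathcal W$ of length at least $\delta_1$.*

*Proof.* There are arbitrarily large $n$ such that $Z_n\ge e^{c'n}$ and $Z_j\le Z_n$ for all $j\le n$, with a fixed $c'>0$. Take such an $n$. We first claim that

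$$\int_Vf_j\,dm\le C|V|^{1/2}Z_n\qquad(V\in\mathcal W,\ j\le n).\tag{19}$$

Choose $l$ with $\vartheta^l$ comparable to $|V|$. If $j\ge l$, decomposition into the pieces of $\mathcal P_l(V)$ and (B2) bound the integral by $Ce^{C\sigma l}|V|Z_{j-l}$. If $j<l$, it is at most $Ce^{C\sigma l}|V|$. Both bounds imply Eq. (19) for small $\sigma$.

Choose $W^*$ with $\int_{W^*}f_n\,dm\ge Z_n/2$, and put

$$B_j=\{x\in W^*:r_j(x)<\delta\varrho^{-j}\}.$$

This set consists of at most two end intervals in each piece of $\mathcal P_j(W^*)$. For $j\le n$, Eq. (19) applied to their images, followed by (B2), gives

$$\int_{B_j}f_n\,dm\le Ce^{C\sigma j}(\delta\varrho^{-j})^{1/2}Z_n .$$

The same bound holds for $j>n$, since $m(B_j)\le C\delta\varrho^{-j}$ and $f_n\le Ce^{C\sigma j}$.

The sum over $j$ is at most $C\delta^{1/2}Z_n$. We fix $\delta$, independently of $n$, so that this is at most $Z_n/4$. By (B3), the points of $W^*$ with homogeneous stable manifolds of length at least $c\delta$ then carry an integral of at least $Z_n/4$.

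Apply (B4), with length $\min(c\delta,\delta_1)$, to an arbitrary $W$ of length at least $\delta_1$. For one of the curves $T^{n_1}V_i$, the points joined to it by stable manifolds carry a fixed fraction of this integral.

By (B1), $S_n\phi$ varies by a bounded amount along a stable manifold. By (B3), the holonomy therefore changes $f_n\,dm$ by a bounded factor. Finally, $\Lambda_{n_1}$ is bounded on $V_i$, by distortion and the square-root bound in (B1). We conclude that

$$\int_Wf_{n+n_1}\,dm\ge c\int_{T^{n_1}V_i}f_n\,dm\ge cZ_n,$$

which proves the lemma. ∎

### D. Fractal dimension of the eigenmodes

**Theorem 3.** *For the finite-horizon reactive Lorentz gas, there are $p_*,k_*>0$ and $d_0<1$ such that the following holds for $0\le p_0<p_*$ and every direction of the wavevector.*

*(a) For $0<|k|<k_*$, the number $D_*(k)$ is the unique root in $[1,2]$ of*

$$Q(D,D)=D\,{\rm Re}\,s_k .$$

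*(b) For every long $W\in\mathcal W$, the upper box dimension of $\Gamma_k(W)$ is at most $D_*(k)$ for all these $k$. Outside a set of $k$ of Hausdorff dimension at most $d_0$,*

$$\dim_{\rm H}\Gamma_k(W)=\dim_{\rm B}\Gamma_k(W)=D_*(k).$$

*(c) The statement on the Hausdorff dimension holds for every $W\in\mathcal W$.*

*Proof.* (a) If $D>D_*$, then (B5) gives $\int f_n\,d\mu\le CZ_n$, which decays exponentially. Since $\tau$ is bounded, Eq. (18) gives $Q(D,D)<D\,{\rm Re}\,s_k$.

If $1\le D<D_*$, choose $\delta_1$ so that unstable manifolds of length at least $\delta_1$ have positive measure. By Lemma 5 and (B5), $\int f_n\,d\mu$ grows exponentially along a subsequence. Hence $Q(D,D)>D\,{\rm Re}\,s_k$.

By Hölder's inequality, $Q(D,D)$ is convex. It is therefore continuous on $(1,2)$, and equality holds at $D_*$.

(b) By Lemma 4, we can take $p_*$ and $k_*=r$ so small that $\eta\le\eta_*$. Theorem 1 then applies, and it remains to identify its exponents.

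Take a curve of $\mathcal F$, and let $W$ be the long image of its base. Identify each descendant $U$ with the corresponding piece of $\mathcal P_{j(U)}(W)$, where $j(U)$ is its stopping time. Equation (17) and bounded distortion give

$$C^{-1}|w_U|^D\le\int_Uf_{j(U)}\,dm\le C|w_U|^D .\tag{20}$$

Descendants with the same stopping time do not overlap. Consequently $\sum_U|w_U|^D\le C\sum_jZ_j$, and $D^+\le D_*$.

Now let $1\le D<D_*$. Assign almost every point of $W$ to the last descendant $U$ containing it with $j(U)\le n$. By (B2), the points assigned to $U$ occupy a fraction at most $C\vartheta^{n-j(U)}$ of it. On them, $f_n\le Ce^{C\sigma(n-j(U))}f_{j(U)}$. For small $\sigma$, Eq. (20) thus yields

$$\int_Wf_n\,dm\le C\sum_{j(U)\le n}|w_U|^D .$$

By Lemma 5, we can choose one $n$, valid for all long $W$, for which the left side exceeds $4C(n+1)$. Then for some $j\le n$, the descendants stopped at time $j$ satisfy $\sum|w_U|^D\ge4$. They are non-overlapping cells. Their images are long, so (B1) bounds their lengths below by a constant $g(n)>0$. Hence $D^-\ge D_*$.

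Since $(W,0)$ is a base for every long $W$, Theorem 1 proves (b).

(c) Stop each piece of $W$ when its image first becomes long. This gives countably many bases. On each of them, the mode is a similar copy of a curve of $\mathcal F$, to which the proof of (b) applies.

Apart from a countable set, the remaining points lie for every $n$ in pieces of $\mathcal P_n(W)$ that have never had a long image. By Eq. (14) and (B2), the corresponding arcs of the mode have diameters summing to at most $Ce^{C\sigma n}\vartheta^n$, which tends to zero. This remainder therefore has zero length. Countable stability of Hausdorff dimension, applied to the arcs and to their exceptional sets, proves (c). ∎

The initial conditions of Ref. [3] form a circle around a disk, with a fixed outgoing angle. One collision turns this circle into countably many homogeneous unstable curves of bounded curvature, with $\sum_V\Lambda_V^{-1}<\infty$. We may choose the curvature bound of $\mathcal W$ to include them. The cumulative function then exists by dominated convergence, and part (c) with countable stability gives its Hausdorff dimension.

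## V. Conclusions

We have proved that the Claus–Gaspard equation gives the exact dimension of the reactive modes of the finite-horizon Lorentz gas. This holds for every small reaction probability, and for all small wavenumbers outside a set of dimension less than one. At $p_0=0$, we obtain the exact diffusive relation $P(D_{\rm H})=D_{\rm H}\,{\rm Re}\,s_k$, where $P(\beta)=Q(0,\beta)$. At these wavenumbers, an expansion of the root to any order is also an expansion of the dimension.

The multibaker map shows that the general theorem needs an exceptional set. In that model, the parameters where the equation fails accumulate at every point of the segment $k=0$, $0\le p_0\le1/2$.

Two questions remain open for the Lorentz gas. We have not determined whether its exceptional set is empty. We have also not treated large reaction probabilities, where the perturbative construction of the modes no longer applies.
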